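# A splitter theorem for every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seymour's Splitter Theorem takes a 3-connected matroid down to a 3-connected minor one element at a time. We determine for which $k$ an analogue holds for $k$-connectivity up to separators of bounded size. It holds for every $k$ over every finite field, and hence for $k$-connected graphs. For the class of all matroids it holds exactly when $k\le4$. If no minor has to be kept, it holds for all matroids and every $k$. We also prove a conjecture of Costalonga on contractible elements.

## 1. Introduction

We follow Oxley [15]. The *connectivity* of a set $X$ in a matroid $M$ on $E$ is
$$\lambda(X)=r(X)+r(E-X)-r(M).$$
Call $M$ **$(k,s)$-connected** if $\lambda(X)\le k-2$ implies $\min(|X|,|E-X|)\le s$. Thus $k$-connected matroids are $(k,k-2)$-connected, and internally 4-connected matroids are $(4,3)$-connected. A **$(k,c)$-chain** is a sequence of $(k,c)$-connected matroids, each obtained from its predecessor by deleting or contracting one element.

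The phrase "$N$ is a minor of $M$" means $N=M/C\backslash D$, while "$M$ has an $N$-minor" allows isomorphism.

### Previous results

Seymour's Splitter Theorem [16] implies the following. Let $N$ be a 3-connected minor of a 3-connected matroid $M$, where $|E(N)|\ge4$ and $N$ is not a wheel or whirl. Then a copy of $N$ can be reached from $M$ by single-element removals through 3-connected matroids. Whittle [17] and Costalonga [2] refined this by showing that many elements, or small structures, can be contracted.

Much less is known for higher connectivity.

* For $k=4$ with no prescribed minor, there are chain theorems of Geelen and Whittle [6] and Hall [8], among others.
* For $k=4$ with a prescribed minor, the known theorems concern graphs (Johnson and Thomas [11]) and binary matroids. Geelen and Zhou [7] join an internally 4-connected binary matroid to a copy of an internally 4-connected minor through matroids that are 4-connected up to separators of size 5. Each of their steps removes at most two elements. Chun, Mayhew and Oxley, in a series ending with [1], keep internal 4-connectivity exactly, using steps of at most three elements and some special larger moves.
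* For general $k$, Geelen [4] proved that any element can be removed so as to preserve the property of having at most one tangle of each order up to $k$. This neither bounds the separators nor keeps a prescribed minor. Li and Chen [14] bound the separators of a matroid with a breadth-critical tangle. This produces one well-connected minor rather than a chain.

I know of no splitter theorem for general matroids when $k=4$, and none for arbitrary $k$, even for graphs.

### New results

**Theorem 1.** Let $k\ge3$ and $s\ge0$. Let $M$ and $N$ be $(k,s)$-connected matroids, with $N$ a minor of $M$. Suppose that

* **(a)** $M$ is $GF(q)$-representable, or
* **(b)** $k\le4$, or
* **(c)** $N$ is empty.

Then there is a $(k,c)$-chain from $M$ to $N$, where $c$ depends only on $k$, $s$ and, in case (a), $q$.

In particular, $c$ is independent of the sizes of both $M$ and $N$. One can also keep exact 3-connectivity.

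**Theorem 2.** In case (a) or (b), suppose also that $M$ and $N$ are 3-connected, that $|E(N)|\ge4$, and that $N$ is not a wheel or whirl. Then there is a $(k,c')$-chain of 3-connected matroids from $M$ to a copy of $N$, where $c'$ depends only on $k$, $s$ and, in case (a), $q$.

Taking $(k,s)=(4,3)$ removes the word "binary" from the Geelen–Zhou theorem, at the price of a larger constant.

**Corollary 3.** There is an absolute constant $c$ with the following property. If $N$ is an internally 4-connected minor of an internally 4-connected matroid $M$ and $|E(N)|\ge7$, then there is a $(4,c)$-chain of 3-connected matroids from $M$ to a copy of $N$.

**Corollary 4.** For each $k\ge4$ there is $c$ with the following property. Let $G$ and $H$ be simple $k$-connected graphs, with $H$ a minor of $G$. Then a copy of $H$ can be reached from $G$ by deleting or contracting one edge at a time, through simple 3-connected graphs in which every separation of order less than $k$ has a side with at most $c$ edges.

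The next theorem shows that the bound $k\le4$ in (b) is best possible. It also shows that the finite field in (a) cannot be replaced by any infinite field. Note that $M(K_4)$ is $(k,3)$-connected for every $k$.

**Theorem 5.** For each $k\ge5$ there is $s$ such that, for every $c$, some $(k,s)$-connected matroid $M$ has the following properties.

1. $M$ is representable over every infinite field and has a proper $M(K_4)$-minor.
2. No minor $M'$ of $M$ with $1\le|E(M)-E(M')|\le c$ is $(k,c)$-connected and has an $M(K_4)$-minor.

Finally, we give a short proof of the conjecture in [2], whose graphic case was proved in [3]. An element $e$ is *$N$-contractible* if $M/e$ is 3-connected and has an $N$-minor.

**Proposition 6.** A triangle-free 3-connected matroid $M$ with a simple 3-connected minor $N$ has an independent set of $r(M)-r(N)$ elements that are $N$-contractible.

Our constants come from Ramsey's theorem and are very large.

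**Outline.** Section 3 shrinks a large set of low connectivity while keeping $N$. The main difficulty is that shrinking one such set can enlarge many others, and this damage can accumulate. It turns out to accumulate only in flower-like configurations, which Section 4 thins out without further damage. Section 5 interleaves the two operations to prove Theorem 1. Sections 6–8 prove the remaining results.

## 2. Connectivity tools

Parts of a partition may be empty. A set $Z$ *splits* $P$ if both $P\cap Z$ and $P-Z$ are nonempty.

The function $\lambda$ is symmetric, submodular and invariant under duality. If $M'$ is a minor of $M$, then $\lambda_{M'}(X\cap E(M'))\le\lambda_M(X)$. This gives the following observation.

**(P)** If $M$ has a $(k,c)$-connected minor with at most $d$ fewer elements, then $M$ is $(k,c+d)$-connected.

Write $\sqcap(A,B)=r(A)+r(B)-r(A\cup B)$, and let $\sqcap^*$ be the same function for $M^*$. Let $M'=M/C\backslash D$ and $Y\subseteq E(M')$. Since $\lambda(Y)=r(Y)+r^*(Y)-|Y|$, we have
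$$\lambda_M(Y)-\lambda_{M'}(Y)=\sqcap(Y,C)+\sqcap^*(Y,D).\tag{1}$$
Call this the **loss** of $Y$. It is nondecreasing in $Y$ and is at most $|C\cup D|$.

Two matroids **agree on** $W$ if they have the same restriction to $W$ and so do their duals. They then give the same connectivity to each subset of $W$. If the same deletions and contractions inside $W$ are applied to both, they agree on what remains of $W$. By (1), $M$ and $M'$ agree on any set of loss zero.

With $k$ fixed, a minor $M'$ of $M$ is **faithful** if every partition $(Z_1,Z_2)$ of $E(M')$ with $\lambda_{M'}(Z_1)\le k-2$ extends to a partition of $E(M)$ with the same connectivity. Faithfulness is transitive. A faithful minor of a $(k,c)$-connected matroid is $(k,c)$-connected.

We use two inequalities, both obtained by applying submodularity of rank twice. The first is the Bixby–Coullard inequality [15, Lemma 8.5.3].
$$\lambda_{M\backslash e}(A)+\lambda_{M/e}(B)\ge\lambda_M(A\cap B)+\lambda_M(A\cup B\cup e)-1\qquad(e\notin A\cup B),\tag{2}$$
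$$\lambda_{M/e}(A)+\lambda_M(Z)\ge\lambda_{M/e}(A\cap Z)+\lambda_M(A\cup Z)\qquad(e\in Z-A).\tag{3}$$

A set $X$ is **well-linked** if every partition $(A,B)$ of $X$ has $\max(\lambda(A),\lambda(B))\ge\lambda(X)$. I take this notion, and the ideas in the next lemma, from Korhonen [12].

A **reduction of $X$** is a matroid $M'\in\{M\backslash e,M/e\}$, with $e\in X$, such that every partition $(A,B)$ of $X-e$ satisfies
$$\max(\lambda_{M'}(A),\lambda_{M'}(B))\ge\lambda_M(X).$$
In that case $\lambda_{M'}(X-e)=\lambda_M(X)$, the set $X-e$ is well-linked in $M'$, and $M$ and $M'$ agree on $E-X$.

**Lemma 7.**

1. Every set $X$ can be partitioned into at most $2^{\lambda(X)}$ well-linked sets, each of connectivity at most $\lambda(X)$.
2. If $\lambda(P\cap Z)\ge\lambda(P)$, then $\lambda(Z\cup P)\le\lambda(Z)$. If $\lambda(P-Z)\ge\lambda(P)$, then $\lambda(Z-P)\le\lambda(Z)$.
3. If $X$ is well-linked and $P\subseteq X$, then every reduction of $P$ is a reduction of $X$.

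*Proof.* A set that is not well-linked splits into two sets of smaller connectivity, so part 1 follows by induction. Part 2 follows from submodularity and symmetry.

For part 3, let $M'$ be a reduction of $P$ that removes $e$. Put $P'=P-e$, and let $(A,B)$ partition $X-e$. We may assume that $\lambda_{M'}(P'\cap A)\ge\lambda_{M'}(P')$. By part 2 and agreement on $E-P$,
$$\lambda_{M'}(A)\ge\lambda_{M'}(A\cup P')=\lambda_M(A\cup P),\qquad \lambda_{M'}(B)\ge\lambda_{M'}(B-P')=\lambda_M(B-P).$$
Since $X$ is well-linked, one of the right-hand sides is at least $\lambda_M(X)$. ∎

## 3. Shrinking a well-linked set

The hypotheses (a)–(c) enter only through the next lemma. Li and Chen [14] prove a similar statement with no prescribed minor. Case 1 of our proof adapts a pigeonhole argument of Geelen, Hliněný and Whittle [5] and Huynh and van Zwam [10]. Here the bound must be independent of $|E(N)|$.

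**Lemma 8.** Let $N$ be a minor of $M$, and let $X$ be well-linked in $M$, with $\lambda(X)\le t$ and $|X\cap E(N)|\le s$. Suppose that $M$ is $GF(q)$-representable, or $t\le3$, or $N$ is empty. If $|X|>a$, then some reduction of $X$ has $N$ as a minor. Here $a\ge1$ depends only on $t$, $s$ and, in the first case, $q$.

*Proof.* We use induction on $t$. If $t=0$, any removal of an element of $X$ is a reduction, so $a=s+1$ works. Let $t\ge1$, and let $a'$ be the constant for $t-1$. Suppose that $X$ is sufficiently large and that no reduction of $X$ keeps $N$. Then $\lambda(X)=t$. Put $b=2^{t-1}a'$. By induction and parts 1 and 3 of Lemma 7,
$$\lambda(Z)\ge t\quad\text{whenever }Z\subseteq X\text{ and }|Z|>b.\tag{4}$$

Call $e$ *flexible* if $N$ is a minor of both $M\backslash e$ and $M/e$.

**No element of $X$ is flexible.** Suppose that $e\in X$ is flexible. There are partitions $(A_1,A_2)$ and $(B_1,B_2)$ of $X-e$ with $\lambda_{M\backslash e}(A_i)<t$ and $\lambda_{M/e}(B_j)<t$ for all $i,j$. By (2), one of $A_i\cap B_j$ and $A_i\cup B_j\cup e$ has connectivity less than $t$. Either way, (4) gives $|A_i\cap B_j|\le b$. Hence $|X|\le4b+1$, a contradiction.

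This settles the case in which $N$ is empty.

Write $N=M/C\backslash D$, with $C$ independent and $D$ coindependent. For $e\in X-E(N)$, let $M_e$ be $M/e$ if $e\in C$ and $M\backslash e$ if $e\in D$. Since $M_e$ is not a reduction, there is a partition $(A_e,B_e)$ of $X-e$ with
$$\lambda_{M_e}(A_e)<t,\qquad\lambda_{M_e}(B_e)<t,\qquad|A_e|\ge|B_e|.$$
Each $A_e$ contains at least a fraction $3^{-(b+1)}$ of the $(b+1)$-subsets of $X$. By averaging, there are a $(b+1)$-set $R\subseteq X$ and a set $S\subseteq X-E(N)$ such that $R\subseteq A_e$ for all $e\in S$, and $|S|\ge3^{-(b+1)}(|X|-s)$. So $S$ is as large as we wish.

Let
$$\mathcal L=\{A:R\subseteq A\subseteq X,\ \lambda(A)=t\}.$$
By (4) and submodularity, $\mathcal L$ is closed under unions and intersections. It contains $X$, and it contains $A_e$ and $A_e\cup e$ for each $e\in S$.

**Case 1: $M$ is represented by vectors $(v_e)$ over $\mathbb F=GF(q)$.**

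Take a maximal chain in $\mathcal L$. For $e\in S$, let $U\subset U'$ be the consecutive members with $e\in U'-U$. Both $(A_e\cup U)\cap U'$ and its union with $e$ belong to $\mathcal L$. By maximality, $U'=U\cup e$.

The members of the chain have at most $s+1$ different intersections with $E(N)$. We can therefore choose $X_1\subset\dots\subset X_n$ in $\mathcal L$, with $n>q^{(s+t)^2}$, such that each $X_{i+1}-X_i$ meets $S$ and all the $X_i$ meet $E(N)$ in the same set $F$.

By (4), every set between $R$ and $X$ has connectivity at least $t$. Tutte's Linking Theorem [15, Section 8.5] gives a partition $(C',D')$ of $X-R$ with $\lambda_{M/C'\backslash D'}(R)=t$. For $e\in S$, this matroid is not obtained by first passing to $M_e$, since $\lambda_{M_e}(A_e)<t$. Thus
$$S\cap C\subseteq D',\qquad S\cap D\subseteq C'.\tag{5}$$

Write $\langle A\rangle$ for the span of the vectors indexed by $A$. For a vector $x$ of coefficients, write $v(x)=\sum x_fv_f$. The space $G_j=\langle X_j\rangle\cap\langle E-X_j\rangle$ has dimension $t$. For $T\subseteq X_j-F$, define the subspace
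$$\sigma_j(T)=\{(x,g)\in\mathbb F^F\times G_j:\ v(x)+g\in\langle T\rangle\}.$$

*(i) The space $\sigma_j(T)$ determines the matroid $(M/(T\cup(C-X_j)))|E(N)$.*

Indeed, let $x\in\mathbb F^F$ and $y\in\mathbb F^{E(N)-F}$. Then $v(x)+v(y)\in\langle T\rangle+\langle C-X_j\rangle$ if and only if some $g\in G_j$ satisfies $(x,g)\in\sigma_j(T)$ and $v(y)-g\in\langle C-X_j\rangle$.

*(ii) Put $L=C'\cap(X_n-X_j)$. Then $\sigma_n(T\cup L)$ determines $\sigma_j(T)$.*

Put $Y=E-X_n$. After we contract $L$ and delete the rest of $X_n-X_j$, the set $X_j$ still has connectivity $t$, by the choice of $(C',D')$. So (1) gives $\langle X_j\rangle\cap\langle L\rangle=0$, and
$$t=r(X_j)+r(Y\cup L)-r(X_j\cup Y\cup L).$$
Hence $\langle X_j\rangle\cap\langle Y\cup L\rangle=G_j$. Each $g\in G_j$ can therefore be written as $g'+l$ with $g'\in\langle Y\rangle$ and $l\in\langle L\rangle$. Then $g'=g-l$ also lies in $\langle X_n\rangle$, so $g'\in G_n$. Since $\langle X_j\rangle\cap\langle L\rangle=0$, we have $(x,g)\in\sigma_j(T)$ if and only if $(x,g')\in\sigma_n(T\cup L)$. This proves (ii).

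Let $C_i=(C\cap X_i)\cup(C'\cap(X_n-X_i))$. The space $\mathbb F^F\times G_n$ has at most $q^{(s+t)^2}$ subspaces, so $\sigma_n(C_i)=\sigma_n(C_j)$ for some $i<j$. By (ii), $\sigma_j(C_i\cap X_j)=\sigma_j(C\cap X_j)$. By (i), we still obtain $N$ if we remove $X_j-X_i$ according to $(C',D')$ and the rest of $E-E(N)$ according to $(C,D)$. By (5), an element of $S\cap(X_j-X_i)$ is flexible, a contradiction.

**Case 2: $t\le3$.**

By duality and by shrinking $S$, we may assume that $S\subseteq C$ and that $A_e\cap E(N)$ is the same for all $e\in S$. Order $S$, and colour each pair $e<f$ by whether $e\in A_f$ and whether $f\in A_e$. By Ramsey's theorem, we may assume that all pairs have the same colour and that $|S|\ge b+4$.

No $Z\in\mathcal L$ disjoint from $S$ spans $S$. Otherwise, since $S$ is independent, $|S|=\sqcap(Z,S)\le\lambda(Z)=t$.

Suppose that $e\notin A_f$ for all distinct $e,f\in S$. Each $A_e$ has loss 1 in $M/e$, so it spans $e$. Then $\bigcup_{e\in S}A_e$ is a member of $\mathcal L$ that avoids and spans $S$, a contradiction.

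Suppose that $e\in A_f$ for all distinct $e,f\in S$. Let $Z=\bigcap_{f\in S}A_f$. Applying (3) to $A_e$ and $\bigcap_{f\ne e}A_f$ gives $\lambda_{M/e}(Z)<t$. So $Z$ avoids and spans $S$, again a contradiction.

After reversing the order if necessary, we thus have $e\in A_f$ and $f\in B_e$ whenever $e<f$. Let $e$ and $f$ be the first and last elements of $S$, and put $P=B_e\cap A_f$. Then $P$ avoids $E(N)$ and contains $S-\{e,f\}$.

By (4), both $P$ and $B_e\cup A_f$ have connectivity at least $t$. Both $B_e$ and $A_f$ have connectivity at most $t$. Two applications of (3) give
$$\lambda_{M/e}(P)<t,\qquad\lambda_{M/f}(P)<t.$$
Hence $\lambda(P)=t$ and $e,f\in\mathrm{cl}(P)$. As $\{e,f\}$ is independent,
$$\lambda_{M/\{e,f\}}(P)=t-2\le1.$$
The set $P$ meets $C$, because it meets $S$. It also meets $D$, because $P\cup e$ is dependent.

Let $N^+=M/(C-P)\backslash(D-P)$. Then $\lambda_{N^+}(E(N))=\lambda_{N^+}(P)\le1$. By (1),
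$$\sqcap_{N^+}(E(N),C\cap P)+\sqcap^*_{N^+}(E(N),D\cap P)\le1.$$
If the first term is zero, then $N=N^+\backslash P$, and the elements of $C\cap P$ are flexible. If the second is zero, then $N=N^+/P$, and the elements of $D\cap P$ are flexible. Both are contradictions. ∎

## 4. Safe moves

Fix $k$ and $a$. A **move** in $W\subseteq E(M)$ deletes or contracts each element of a nonempty subset of $W$ of size at most $a$. It is **safe for $(M,W)$** if, in every matroid that agrees with $M$ on $W$, it produces a faithful minor.

**Lemma 9.** There is $n^*=n^*(k,a)$ with the following property. Let $N$ be a minor of an arbitrary matroid $M$, and let $W\subseteq E(M)$. Suppose that $W-E(N)$ contains $n^*$ disjoint nonempty sets, each of size at most $a$, such that every union of them has connectivity at most $2k$. Then some move that is safe for $(M,W)$ keeps $N$ as a minor.

*Proof.* For $1\le j\le a$, put $w_j=2k+(a-j)(k+a)$. Let $n_0=1$, and choose each $n_j$ large enough, in terms of $n_{j-1}$ and $w_j$, for the use of Ramsey's theorem below. Put $n^*=n_a$.

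A *$j$-family* consists of $n_j$ disjoint nonempty subsets of $W-E(N)$, each of size at most $j$, all of whose unions have connectivity at most $w_j$. An $a$-family exists by hypothesis. Take a $j$-family with $j\ge1$ least. Put $w=w_j$ and $m=n_{j-1}+2w+1$.

By Ramsey's theorem, this family has $m+w$ members such that every union of $i$ of them has the same connectivity $g(i)$, for each $i$. The sequence $g$ is concave by submodularity, and takes integer values in $[0,w]$. It therefore has at most $w$ increases, which come first, and at most $w$ decreases, which come last. So $g$ is constant on $[w,m]$.

Keep $m$ of these members, $Q_1,\dots,Q_m$, and write $Q_I=\bigcup_{i\in I}Q_i$. Then
$$\lambda(Q_I)\text{ is the same for all }I\subseteq[m]\text{ with }|I|\ge w.\tag{6}$$

Write $N=M/C\backslash D$, with $C$ independent and $D$ coindependent. Put $Y=E-Q_{[m]}$. For independent $C_0$ disjoint from $Y$, we have $\sqcap(Y,C_0)=|C_0|-r_{M/Y}(C_0)$. Subadditivity of rank, its dual, and (1) now give
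$$\sum_{i=1}^m\big(\sqcap(Y,C\cap Q_i)+\sqcap^*(Y,D\cap Q_i)\big)\le\sqcap(Y,C-Y)+\sqcap^*(Y,D-Y)=\lambda(Y)\le w.$$
Some summand is zero, say the last. Let $M'=M/(C\cap Q_m)\backslash(D\cap Q_m)$. This move keeps $N$, and $Y$ has loss zero. We show that the move is safe.

By (6),
$$\lambda_{M'}(Q_{[m-1]})=\lambda_{M'}(Y)=\lambda_M(Y)=\lambda_M(Q_{[m-1]}).$$
So $Q_{[m-1]}$ and all its subsets have loss zero. Using (6) again,
$$\lambda_{M'}(Q_I)=\lambda_M(Q_I\cup Q_m)\quad\text{for }I\subseteq[m-1]\text{ with }|I|\ge w.\tag{7}$$

Let $\hat M$ agree with $M$ on $W$, and let $\hat M'$ be the result of the same move. Then (7) holds for $\hat M$ and $\hat M'$. Let $(Z_1,Z_2)$ partition $E(\hat M')$, with $\lambda_{\hat M'}(Z_1)\le k-2$. Then $\lambda_{\hat M}(Z_1)\le k+a$, so for every $I$,
$$\lambda_M(Z_1\cap Q_I)=\lambda_{\hat M}(Z_1\cap Q_I)\le w+k+a.$$
It follows that $Z_1$ splits fewer than $n_{j-1}$ of the sets $Q_i$. For $j=1$ these sets are singletons. For $j>1$ we would otherwise obtain a $(j-1)$-family.

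At least $2w$ of $Q_1,\dots,Q_{m-1}$ are therefore unsplit. So one side, say $Z_1$, contains some $Q_I$ with $|I|=w$. By (7), the set $E(\hat M')-Q_I$ has loss zero, and hence so does $Z_2$. Thus $(Z_1\cup Q_m,Z_2)$ is the required extension. ∎

## 5. Proof of Theorem 1

Let $a$ be the constant of Lemma 8 for $t=k-1$, and let $n^*=n^*(k,a)$. Put
$$h=2^{k-2}+2s+1+n^*,\qquad c_0=ah,\qquad c_1=3c_0,\qquad c_2=(h+c_1)c_1.$$
We may assume that
$$|E(N)|\le s\quad\text{or}\quad|E(N)|>s+c_1.\tag{8}$$
Otherwise, replace $s$ by $s+c_1$ and recompute the constants. The first alternative then holds.

In the next two lemmas, $N$ is fixed and $M$ denotes any minor of the original matroid that has $N$ as a minor. The original matroid is $(k,c_0)$-connected. Applying the two lemmas alternately proves Theorem 1 with $c=c_1+c_2$.

**Lemma 10.** If $M\ne N$ is $(k,c_0)$-connected, then some single-element deletion or contraction of $M$ is $(k,c_1)$-connected and has $N$ as a minor.

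*Proof.* Remove any one element so as to keep $N$. We may assume that the result is not $(k,3c_0)$-connected. It then has a partition of connectivity at most $k-2$ with both sides larger than $3c_0$. One side, $X_0$, contains at most $s$ elements of $N$. Also $\lambda_M(X_0)\le k-1$.

Choose $X\subseteq X_0$ minimal subject to $\lambda_M(X)\le k-1$ and $|X|>2c_0$. Since $|E-X|>3c_0$, every subset of $X$ of connectivity at most $k-2$ has at most $c_0$ elements. So $\lambda_M(X)=k-1$, and $X$ is well-linked. By Lemma 8, some reduction $M'$ of $X$ keeps $N$. Put $X'=X\cap E(M')$.

Let $\lambda_{M'}(Z)\le k-2$. Replacing $Z$ by its complement if necessary, assume that $\lambda_{M'}(X'-Z)\ge k-1$. By Lemma 7,
$$\lambda_M(Z-X)=\lambda_{M'}(Z-X')\le k-2.$$
The complement of $Z-X$ contains $X$, so $|Z-X|\le c_0$.

Both $Z\cup X$ and its complement now have more than $c_0$ elements. Hence $\lambda_{M'}(Z\cup X')=\lambda_M(Z\cup X)\ge k-1$. Submodularity gives $\lambda_{M'}(Z\cap X')\le k-2$, and so $\lambda_M(Z\cap X)\le k-1$. Since $Z\cap X$ is a proper subset of $X$, minimality gives $|Z\cap X|\le2c_0$. Thus $|Z|\le3c_0$. ∎

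**Lemma 11.** If $M$ is $(k,c_1)$-connected, then there is a $(k,c_1+c_2)$-chain from $M$ to a $(k,c_0)$-connected matroid that has $N$ as a minor.

*Proof.* We may assume that $M$ is nonempty. Call a set *small* if it has connectivity at most $k-2$ in $M$ and size at most $c_1$. By (8), a small set contains at most $s$ elements of $N$.

Singletons are small and well-linked. Partition $E(M)$ into as few small well-linked sets as possible, and call them the *blocks* $P_1,\dots,P_n$. By part 1 of Lemma 7 and the minimality of $n$,
$$\text{a small union of blocks contains at most }2^{k-2}\text{ blocks.}\tag{9}$$

**Step 1: shrink the blocks.** Put $M_0=M$. Using Lemma 8, obtain $M_j$ from $M_{j-1}$ by reducing $P_j$ repeatedly, keeping $N$, until at most $a$ of its elements remain. We also call what remains of a block a block.

A reduction preserves agreement outside its block. This has three consequences.

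* All blocks are well-linked in every $M_j$.
* A partition of $E(M_j)$ that splits none of the first $j$ blocks has the same connectivity as the corresponding partition of $E(M)$.
* $M_j$ and $M_n$ agree on the union $W_j$ of the first $j$ shrunken blocks.

**Step 2: choose safe moves.** Put $H_0=M_n$. In *stage $j$*, for $1\le j<n$, start with $H=H_{j-1}$. For as long as possible, apply to $H$ a move that is safe for $(H,W_j\cap E(H))$ and keeps $N$. Call the result $H_j$.

**Step 3: interleave.** For $1\le j\le n$, let $L_j$ be obtained from $M_j$ by the moves of stages $1,\dots,j-1$. Then $L_1=M_1$, and $L_n=H_{n-1}$ has $N$ as a minor. We obtain $L_{j+1}$ from $L_j$ by applying the moves of stage $j$ and then the removals made in $P_{j+1}$ in Step 1.

Suppose that we run stages $1,\dots,j$ starting from $M_j$ instead of $M_n$. Throughout, the two runs agree on what remains of $W_j$. By the definition of safety, every move still produces a faithful minor. In particular, $L_j$ is a faithful minor of $M_j$.

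Moreover, $L_j$ agrees with $H_{j-1}$ on what remains of $W_{j-1}$, where $W_0=\emptyset$. So that set contains no family satisfying the hypothesis of Lemma 9 in $L_j$.

**Claim.** Every $L_j$ is $(k,c_2)$-connected, and $L_n$ is $(k,c_0)$-connected.

Take a partition of $E(L_j)$ of connectivity at most $k-2$. Extend it to a partition $(Z,Z')$ of $E(M_j)$ with the same connectivity. Assign each block $P$ of $M_j$ to a side $V\in\{Z,Z'\}$ such that
$$P\cap V\ne\emptyset\quad\text{and}\quad\lambda_{M_j}(P\cap V)\ge\lambda_{M_j}(P).$$
By part 2 of Lemma 7, moving any collection of blocks wholly to their assigned sides does not increase the connectivity.

Let $Z^\circ$ be the union of the blocks assigned to $Z$. Then $\lambda_{M_j}(Z^\circ)\le k-2$, so the corresponding partition of $E(M)$ has a small side. By (9) and symmetry, we may assume that $Z^\circ$ consists of at most $2^{k-2}$ blocks.

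Let $\mathcal Q$ be the family of nonempty sets $Z\cap P$, where $P$ is a block assigned to $Z'$. For every union $U$ of members of $\mathcal Q$,
$$\lambda_{M_j}(Z^\circ\cup U)\le k-2.\tag{10}$$
We count the members of $\mathcal Q$ that meet $E(L_j)$.

* At most $2s+1$ members meet $E(N)$. Otherwise, apply (10) to the union of $s+1$ of them. Each side then contains more than $s$ elements of $N$, contradicting the connectivity of $N$.
* At most $c_1$ members lie in $P_{j+1},\dots,P_n$. To see this, apply (10) to their union. The resulting partition splits none of the first $j$ blocks, so it corresponds to a partition of $E(M)$ of connectivity at most $k-2$. Both sides meet every block in question, and one side has at most $c_1$ elements.
* At most one member lies in $P_j$.
* Fewer than $n^*$ of the other members meet $E(L_j)$. These members lie in $W_{j-1}-E(N)$ and have size at most $a$. By (10), each union $U$ of them satisfies
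$$\lambda_{L_j}(U\cap E(L_j))\le\lambda_{M_j}(U)\le\lambda_{M_j}(Z^\circ\cup U)+\lambda_{M_j}(Z^\circ)\le2k.$$
So $n^*$ of them would give a family excluded in Step 3.

Thus $Z\cap E(L_j)$ meets at most $h+c_1$ blocks and has at most $c_2$ elements. When $j=n$, it meets at most $h$ blocks, each of size at most $a$, so it has at most $c_0$ elements. This proves the claim.

Now pass from $M$ through $L_1,\dots,L_n$ as in Step 3, one element at a time. After each complete move of stage $j$ we have a faithful minor of $L_j$, which is $(k,c_2)$-connected. A move removes at most $a\le c_1$ elements, and shrinking a block removes at most $c_1$. By (P), every matroid on the way is $(k,c_1+c_2)$-connected. ∎

This completes the proof of Theorem 1.

## 6. Keeping 3-connectivity

We use the Cunningham–Edmonds tree decomposition of a connected matroid into circuits, cocircuits and 3-connected matroids [15, Section 8.3]. A **core** of a matroid $L$ is a 3-connected matroid $K$, with at least four elements, in the decomposition of a component of $L$. That component is obtained from $K$ by 2-sums. It is partitioned into **pieces** $X_f$, one for each $f\in E(K)$, each of connectivity 1. Let $X_\infty$ be the rest of $E(L)$.

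We use the following standard facts.

* Every 3-connected minor of $L$ with at least four elements is isomorphic to a minor of a core.
* A piece can be shrunk to one element by deletions and contractions so that its complement has loss zero. This gives a faithful minor. Shrinking every piece and deleting $X_\infty$ gives a faithful minor isomorphic to $K$.
* If $L$ is connected and $\lambda_L(Z)\le1$, then $Z$ or its complement lies within one piece.

We also use a consequence of a theorem of Lemos and Oxley [13, Theorem 1.1]. Suppose that a nonempty matroid $L$ is built from $j$ three-connected matroids by direct sums and 2-sums. If $N'$ is a minor-minimal 3-connected matroid with $L$ as a minor, then $|E(N')|-|E(L)|$ is bounded by a function of $j$.

*Proof of Theorem 2.* Here "bounded" means bounded in terms of $k$, $s$ and, in case (a), $q$. A *coarse chain* is a sequence of 3-connected matroids that are $(k,c'')$-connected for a bounded $c''$, each isomorphic to a minor of its predecessor with boundedly many fewer elements.

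It suffices to find a coarse chain from $M$ to $N$. No term of such a chain is a wheel or whirl, since every term has an $N$-minor. So Seymour's theorem fills each gap with 3-connected matroids, and (P) bounds their separators.

Let $M=M_0,M_1,\dots,N$ be the $(k,c)$-chain from Theorem 1, where $c=c(s)\ge s$. Call a core *large* if it has more than $c+1$ elements. If a $(k,c)$-connected matroid has a large core, then each piece and $X_\infty$ have at most $c$ elements. The large core is therefore unique. It is $(k,c)$-connected by faithfulness.

**Case 1: $|E(N)|>c+1$.** Every $M_i$ has a large core, and $M$ and $N$ are their own large cores. It suffices to join the large cores $K$ of $M_i$ and $K'$ of $M_{i+1}$ by a coarse chain.

If the removed element lies in $X_\infty$, or if what remains of its piece still has connectivity 1, then $K'\cong K$. Otherwise, let its piece be $X_f$. Apart from a direct summand inside $X_\infty\cup X_f$, the matroid $M_{i+1}$ is obtained from $K/f$ or $K\backslash f$ by the 2-sums at the other elements. By duality, assume that it is $K/f$. Then $K/f$ is connected and $(k,c)$-connected, and has $K'$ as its large core.

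Let $Y_1,\dots,Y_m$ be the pieces of $K/f$ with at least two elements. Choose deletions and contractions that shrink them all, with the contracted set independent in $K/f$. Let $J_j$ be obtained from $K$ by applying only the operations in $Y_1,\dots,Y_j$. Then $J_j/f$ is a connected faithful minor of $K/f$. By (P), $J_j$ is $(k,c+1)$-connected.

We show that $J_j$ is 3-connected for $j\le m-2$. Let $l>j$. Since $K$ is 3-connected, $\lambda_K(Y_l)=2$, and so $Y_l$ spans $f$. The element $f$ is not a loop of $J_j$. It follows that $J_j$ is connected and that $\lambda_{J_j}(Y_l)=2$. Hence $Y_l$ has loss zero from $K$ to $J_j$.

Suppose that $(Z,Z')$ is a 2-separation of $J_j$. We may assume that $Z-f$ lies in one piece of $J_j/f$. Then $Z'$ contains $Y_{m-1}$ or $Y_m$, so it spans $f$. If $f\in Z$, then $\lambda_{J_j/f}(Z')=0$, although $J_j/f$ is connected. If $f\notin Z$, then $Z\subseteq Y_l$ for some $l>j$, so $\lambda_K(Z)\le1$, although $K$ is 3-connected. Thus $J_j$ is 3-connected.

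So $K=J_0,J_1,\dots,J_{m-2},K'$ is a coarse chain with gaps of at most $2c+1$. If $m\le2$, use just $K,K'$.

**Case 2: $|E(N)|\le c+1$.** Let $n$ be a large bounded number, chosen below. If $|E(M)|\le n$, then $M,N$ is a coarse chain. Otherwise, let $L$ be the term $M_i$ with exactly $n$ elements.

Since $L$ is $(k,c)$-connected, one component contains all but at most $c$ elements. Direct each edge of its decomposition tree towards the side with more than $c$ elements. At a sink, every branch has at most $c$ elements. The sink is not a circuit or cocircuit, since then every union of branches would have connectivity at most 1. So it is a large core $K$ with at least $(n-c)/c$ elements.

Some core of $L$ has an $N$-minor. We can therefore shrink all but at most one of the pieces of $K$ and retain an $N$-minor. The result $L'$ is $(k,c)$-connected. It is built from at most $2c+1$ three-connected matroids by direct sums and 2-sums.

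By the Lemos–Oxley theorem, $M$ has a 3-connected minor $N'$ that has an $L'$-minor and at most $|E(L')|+d$ elements, where $d$ depends only on $c$. By (P), $N'$ is $(k,s')$-connected for $s'=c+d$. Since $s'$ does not depend on $n$, we may choose $n$ with $(n-c)/c>c(s')+1$. Case 1, applied with $s'$, gives a coarse chain from $M$ to $N'$. As $|E(N')|\le n+d$, we may append $N$. ∎

Corollary 3 follows because no wheel or whirl with at least seven elements is internally 4-connected.

*Proof of Corollary 4.* The cycle matroid of a simple $k$-connected graph is 3-connected and vertically $k$-connected [15, Section 8.6]. So every partition of connectivity at most $k-2$ has a side of rank at most $k-2$. That side has at most $\binom{k-1}{2}$ edges. Also $M(H)$ is not a wheel or whirl.

Apply Theorem 2 with $q=2$, and perform the same operations on $G$. The resulting graphs are simple and 3-connected. The last is isomorphic to $H$ by Whitney's theorem. Finally, a graph separation of order less than $k$ gives a partition of the edges of connectivity at most $k-2$. ∎

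## 7. Failure for every $k\ge5$

*Proof of Theorem 5.* Fix an infinite field $\mathbb F$ and a large integer $n$. Let $u_i$, for $i\in\mathbb Z_n$, be the unit vectors. Let $M$ be the rank-$n$ matroid of the following columns:

* $x_i=u_i-u_{i+1}$, for $i\in\mathbb Z_n$;
* $y_i$, for $i\in\mathbb Z_n$, with indeterminates in rows $i,i+1,i+2$ and zeros elsewhere;
* a set $P$ of $k-5$ columns with indeterminates in every row.

All the indeterminates are independent. Since $\mathbb F$ is infinite, they can be specialised to give an $\mathbb F$-representation. Put $H=\{x_i:i\in\mathbb Z_n\}$.

**The minor.** Contract all but three widely spaced elements of $H$. The unit vectors collapse to three independent vectors $v_1,v_2,v_3$. The remaining $x_i$ become their pairwise differences, and suitable $y_i$ become nonzero multiples of $v_1,v_2,v_3$. So $M$ has a proper $M(K_4)$-minor.

**Removals that destroy every such minor.** Let $T$ be the transversal matroid obtained by also replacing the nonzero entries of the $x_i$ with independent indeterminates. For each $i$, the supports of the columns $x_j$ with $j\ne i$ form a path. Scaling rows and columns therefore shows that $T\backslash x_i=M\backslash x_i$.

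Hence $M$ and $T$ have the same bases apart from $H$, which is dependent in $M$. In particular, $M$ does not depend on $\mathbb F$, and $M/e=T/e$ for all $e\notin H$. It is well known that $M(K_4)$ is not a gammoid, so it is not a minor of a transversal matroid [15]. Thus every proper minor of $M$ with an $M(K_4)$-minor is a minor of one of
$$M/x_i,\qquad M\backslash y_i,\qquad M\backslash p\quad(p\in P).\tag{11}$$

**The removals in (11) destroy connectivity.** Order $E(M)-P$ cyclically as $x_0,y_0,x_1,y_1,\dots$. For $2\le j-i<n$, put
$$I[i,j]=\{x_i,y_i,\dots,y_{j-2},x_{j-1}\}.$$
Its span is $\langle u_i,\dots,u_j\rangle$. The five-element set $K_i=I[i,i+3]$ is a circuit, since any four of its elements can be matched, in order, to the rows $i,\dots,i+3$.

Let $m=\lfloor n/2\rfloor$, let $A=I[0,m]$, and let $B=E(M)-(A\cup P)$. The supports of $A$ and $B$ share only the rows $0,1,m-1,m$. So $\lambda_{M\backslash P}(A)\le4$ and $\lambda_M(A)\le k-1$. We obtain the following bounds.

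* For $p\in P$, we have $\lambda_{M\backslash p}(A)\le4+|P|-1=k-2$.
* Deleting $y_{m-1}$ removes row $m-1$ from the support of $B$. So $\lambda_{M\backslash y_{m-1}}(A)\le3+|P|=k-2$.
* The circuit $K_{-2}$ shows that $B$ spans $x_0$. So $\lambda_{M/x_0}(B\cup P)\le k-2$.

By cyclic symmetry, each matroid in (11) has a partition of connectivity at most $k-2$ with at least $n-3$ elements on each side. For $n>2c+3$, this proves property 2.

**The connectivity of $M$.** Let $(Z,Z')$ partition $E(M)$, with $\lambda(Z)\le k-2$. Circuits $K_i$ with pairwise disjoint supports form a direct sum, so $Z$ splits at most $k-2$ circuits in any such collection. The support of each $K_i$ meets those of six others. Hence $Z$ splits at most $7k$ of the $K_i$. The cyclic order therefore changes between $Z$ and $Z'$ at most $14k$ times.

Suppose that $|Z|,|Z'|>s$, where $s$ is large in terms of $k$ alone. Then there are intervals $I=I[i,j]\subseteq Z$ and $J=I[i',j']\subseteq Z'$ whose supports are disjoint and have at least $k+4$ rows each. Let $Y$ be the set of all $y_l$ outside $I\cup J$. The interval $I$ contains $r(I)-2$ of the $y_l$, and similarly for $J$. So
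$$|Y|=n-r(I)-r(J)+4.$$

Add the elements of $Y$ to $I$, working outwards from both ends of $I$. Each one introduces a new row. At the end, at least $k$ rows in the middle of the support of $J$ are still unused. Since the columns of $P$ are generic, $Y\cup P$ is independent in $M/I$. Similarly, it is independent in $M/J$. Hence
$$r(Z)+r(Z')\ge r(I)+r(J)+|Y|+|P|=n+k-1.$$
This contradicts $\lambda(Z)\le k-2$. So $M$ is $(k,s)$-connected. ∎

Each of these matroids is also representable over all sufficiently large finite fields. So for $k\ge5$, the dependence on $q$ in Theorem 1(a) cannot be removed.

## 8. Costalonga's conjecture

The proof is a minimal-side argument in the spirit of Hall and Mayhew [9].

*Proof of Proposition 6.* The case $|E(M)|\le3$ is immediate. So assume that $|E(M)|\ge4$. Then every circuit of $M$ has at least four elements. If $(A,B)$ is a 2-separation of some $M/e$, then both $A$ and $B$ span $e$ in $M$, by (1). In particular, $|A|,|B|\ge3$.

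Let $F$ be the closure of the set of $N$-contractible elements, and suppose that $r(F)<r(M)-r(N)$. Then some $e\notin F$ has the property that $M/e$ has a copy of $N$ as a minor. Since $e$ is not $N$-contractible, $M/e$ has a 2-separation $(A,B)$. One side, say $A$, contains at most one element of that copy. Choose $e$, the copy and $(A,B)$ so that $|A|$ is least.

By minimality, no element of $A$ lies in $\mathrm{cl}_{M/e}(B)$. Since $A$ spans $e$, there is some $f\in A-F$. Write $M/e$ as a 2-sum $M_A\oplus_2M_B$. Then $M_B$ has an $N$-minor. As $f\notin\mathrm{cl}_{M/e}(B)$, we have $\lambda_{M/e/f}(B)=1$. So $A-f$ can be shrunk to one element to give a copy of $M_B$.

Thus $M/f$ has a copy of $N$ with at most one element in $A$. By minimality,
$$\text{every }Z\subseteq A-f\text{ with }\lambda_{M/f}(Z)\le1\text{ has }|Z|\le1.\tag{12}$$

Since $f\notin F$, the matroid $M/f$ has a 2-separation $(A',B')$, say with $e\in B'$. If $B\subseteq A'$, then $A'$ spans $e$, and $B'-e$ contradicts (12). So $B\cap B'\ne\emptyset$, and therefore $\lambda_M(A\cup A')\ge2$. By (3) and (12), $|A\cap A'|\le1$.

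It follows that $|A'\cap B|\ge2$, so $\lambda_M(A\cup B')\ge2$. By (3) and (12) again, $|A\cap B'|\le1$.

Hence $A=\{f,x,y\}$ with $x\in A'$ and $y\in B'$, and $A\cup e$ is a circuit. So $x\in\mathrm{cl}_{M/f}(B')$, and $(A'-x,B'\cup x)$ is a 2-separation of $M/f$. But then $f\in\mathrm{cl}_M(A'-x)\subseteq\mathrm{cl}_M(B)$, a contradiction. ∎

## References

1. C. Chun, D. Mayhew and J. Oxley, Towards a splitter theorem for internally 4-connected binary matroids IX: the theorem, *J. Combin. Theory Ser. B* 121 (2016).
2. J. P. Costalonga, A splitter theorem on 3-connected matroids, arXiv:1405.6454.
3. J. P. Costalonga, Contractible edges in 3-connected graphs that preserve a minor, arXiv:1507.06006.
4. J. Geelen, Taking minors without splitting tangles, arXiv:2512.10022.
5. J. Geelen, P. Hliněný and G. Whittle, Bridging separations in matroids, *SIAM J. Discrete Math.* 18 (2005), 638–646.
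6. J. Geelen and G. Whittle, Matroid 4-connectivity: a deletion–contraction theorem, *J. Combin. Theory Ser. B* 83 (2001), 15–37.
7. J. Geelen and X. Zhou, A splitter theorem for internally 4-connected binary matroids, *SIAM J. Discrete Math.* 20 (2006), 578–587.
8. R. Hall, A chain theorem for 4-connected matroids, *J. Combin. Theory Ser. B* 93 (2005).
9. R. Hall and D. Mayhew, Contracting an element from a cocircuit, arXiv:0801.2010.
10. T. Huynh and S. H. M. van Zwam, Intertwining connectivities in representable matroids, arXiv:1304.6488.
11. T. Johnson and R. Thomas, Generating internally four-connected graphs, *J. Combin. Theory Ser. B* 85 (2002).
12. T. Korhonen, Linear-time algorithms for k-edge-connected components, k-lean tree decompositions, and more, arXiv:2411.02658.
13. M. Lemos and J. Oxley, On the minor-minimal 3-connected matroids having a fixed minor, *European J. Combin.* 24 (2003), 1097–1123.
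14. Z. Li and Z. Chen, Connectivity of matroids with breadth-critical tangles, arXiv:2611.23686.
15. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
16. P. D. Seymour, Decomposition of regular matroids, *J. Combin. Theory Ser. B* 28 (1980), 305–359.
17. G. Whittle, Stabilizers of classes of representable matroids, *J. Combin. Theory Ser. B* 77 (1999).
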